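\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ub}{\overline{u}}

\begin{document}

\title{Nonparametric identification of unobserved heterogeneity and affiliated signals from first-price auction bids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bids can be correlated because the bidders observe something that the econometrician does not, or because their private signals are dependent. This paper shows that bids alone separate the two sources when there are at least three bidders. Values can be interdependent, bidders can be asymmetric, and the unobserved scalar state can enter nonseparably. The signal copula is any smooth positive one that does not vary with the state. Near ties between two bids identify the distribution of the state. Under monotonicity and regularity conditions, the strategies, the copula and the pivotal expected values are also identified. No instrument, covariate or variation in the number of bidders is used. If one noisy proxy for the state is available, the copula can vary with the state as well.
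\end{abstract}

\section{Introduction}

Bids in first-price auctions usually remain correlated after conditioning on the recorded characteristics of the good. One explanation is affiliation of the private signals, as in Milgrom and Weber (1982). The other is unobserved heterogeneity, that is, a state known to all bidders but missing from the data. The two explanations give different markups and different policy recommendations, because the first-order condition of a bidder involves the distribution of rival bids given what she knows. Athey and Haile (2007) and Haile and Kitamura (2019) review this problem.

When both sources are present, the bids take the form
\begin{equation}
B_i=s_i(A_i,U),\qquad i=1,\ldots,n, \label{bids}
\end{equation}
where $U$ is the state and $A_1,\ldots,A_n$ are dependent signals. Most identification results remove one of the two sources. Li, Perrigne and Vuong (2002) and Campo, Perrigne and Vuong (2003) allow for affiliation without a state. So do the interdependent value models of Somaini (2020) and Gimenes and Guerre (2019), and the latter leave unobserved heterogeneity for further research. In the other direction, Krasnokutskaya (2011), building on Li, Perrigne and Vuong (2000), uses deconvolution to handle a separable state. Hu, McAdams and Shum (2013) and D'Haultf\oe uille and F\'evrier (2015) allow for a nonseparable one. These methods assume that bids are independent given the state, and so attribute all their correlation to it.

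The papers that keep both sources rely on further data. Haile, Hong and Shum (2003) and Roberts (2013) invert an observed outcome, participation or the reserve price, to recover the state. Compiani, Haile and Sant'Anna (2020) combine a separable state with an entry model and an instrument. Kitamura and Laage (2018) treat finitely many states using covariate variation.

This paper shows that bids are enough. Suppose that $n\geq3$, that the signal copula is smooth and positive and does not depend on the scalar state, and that the largest possible bid varies with the state. Then the distribution of $U$ is identified, whether it is continuous, discrete or degenerate (Theorem \ref{thm:state}). Under a condition on the most favorable state, so are the strategies. In the symmetric Milgrom and Weber model, twice differentiable primitives then suffice to identify markups and pivotal values in every state. With a stronger smoothness condition, which covers separable models and does not force analyticity, the joint distribution of the bids and the state is identified, even for asymmetric bidders (Theorem \ref{thm:main}). The econometrician then knows as much as if she observed the state. The restriction that the copula does not depend on the state cannot simply be dropped, but one noisy proxy for the state can replace it (Proposition \ref{prop:fail} and Theorem \ref{thm:proxy}).

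The argument uses the fact that bidders who know the state share a largest bid, at which the bid density is positive. Given the state, the support of two bids is thus a square with a corner on the diagonal. This corner creates a cusp at zero in the density of the difference of the two bids, while smooth dependence between signals creates none. An observable signed weight on near ties isolates the cusp. In the limit it selects auctions in which two bidders have the highest possible signal, so that their bid reveals the state. A third bid then traces out a strategy. What remains is an integral equation for the copula, which is not of convolution type and needs its own uniqueness proof.

Moving supports were used for identification by D'Haultf\oe uille and F\'evrier (2015). Guerre and Luo (2026) use the discontinuity of the bid density at the largest bid to identify unobserved competition. Cho, Luo and Xiao (2024) and Luo (2026) use boundaries and large gaps in additive models observed through order statistics. In all these papers the underlying draws are independent given the latent variable. The uniqueness proof adapts the method of scales of Banach spaces of Ovsyannikov (1965), whose use for Volterra equations is developed in Bukhgeim (1999), with the norms of Leray and Waelbroeck (1965).

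Section \ref{sec:model} presents the model and Section \ref{sec:results} the identification results. Section \ref{sec:est} considers estimation and Section \ref{sec:concl} concludes. Proofs are in the Appendix.

\section{Model, examples and assumptions}\label{sec:model}

One object is sold to $n$ risk neutral bidders in a first-price auction with no binding reserve price. The econometrician knows the joint distribution of $B=(B_1,\ldots,B_n)$. Observed covariates are held fixed until Section \ref{sec:cov}.

\subsection{Valuation function and examples}

All bidders observe a scalar state $U$, which has distribution $\pi$ and support $\cU$. Bidder $i$ also observes her signal $A_i$. Her expected value given $A=(A_1,\ldots,A_n)$ and $U$ is a continuous function $V_i(A,U)$.

\bigskip
\noindent\textbf{Assumption A.} \emph{The set $\cU$ is compact. Given $U=u$, each $A_i$ is uniform over $[0,1]$ and $A$ has a density $c(\cdot|u)$. The function $c$ is strictly positive and, together with its gradient in the signals, continuous over $[0,1]^n\times\cU$.}

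\bigskip
\noindent\textbf{Assumption C.} \emph{The copula density $c(\cdot|u)=c(\cdot)$ does not depend on $u$.}

\bigskip
Uniform marginals are a normalization. Assumption C therefore restricts only the dependence between the signals, and the state can change the distribution of each value in any way. Affiliation is allowed but not required. The following specifications are special cases.

\begin{itemize}
\item \textbf{Conditionally independent private values.} Here $c=1$ and $V_i=V_i(A_i,U)$, as in Hu et al.\ (2013).
\item \textbf{Separable heterogeneity.} The state adds a common term to all the values, or multiplies them by a common factor, as in Krasnokutskaya (2011) and Compiani et al.\ (2020).
\item \textbf{Interdependent values with public information.} Here $V_i=V(A_i,A_{-i},\xi)$ for an unobserved quality $\xi$, which can change the level of the values, their dispersion and the weight given to rival signals. A constant $\xi$ gives the Milgrom and Weber model.
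\end{itemize}

\subsection{Bidding strategies}

\noindent\textbf{Assumption S.} \emph{The bids are given by (\ref{bids}), and for all $i$:
(i) $s_i(\cdot,u)$ is a best response to the rival strategies in each state $u$;
(ii) $s_i(0,u)=\underline{b}(u)$ does not depend on $i$;
(iii) $s_i(1,u)=u$;
(iv) $s_i$, $\partial_as_i$ and $\partial_a^2s_i$ are continuous over $[0,1]\times\cU$, and $\partial_as_i>0$.}

\bigskip
In each state, Assumptions A and S are the signal and bidding conditions of Gimenes and Guerre (2019). Condition (iii) says that the bidders have a common terminal bid, as Lizzeri and Persico (2000) establish for two bidders, and that different states have different terminal bids. An unobserved state has no natural unit, so we label it by this bid. Condition (i) is used only to pass from bids to values.

Let $\omega_i(a|\alpha,u)$ be the probability that the bid $s_i(a,u)$ wins, given $A_i=\alpha$ and $U=u$. The \emph{pivotal value} is
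\[
v_i(\alpha,u)=\E\Big[V_i(A,U)\,\Big|\,A_i=\alpha,\ \max_{j\neq i}B_j=B_i,\ U=u\Big].
\]
For $\alpha$ in $(0,1)$, the usual first-order condition (Guerre, Perrigne and Vuong, 2000; Gimenes and Guerre, 2019, Lemma 2) reads
\begin{equation}
v_i(\alpha,u)=s_i(\alpha,u)+\partial_as_i(\alpha,u)\,\Omega_i(\alpha,u),\qquad
\Omega_i(\alpha,u)=\frac{\omega_i(\alpha|\alpha,u)}{\partial_a\omega_i(a|\alpha,u)|_{a=\alpha}}. \label{foc}
\end{equation}
Under private values, $v_i$ is the value of bidder $i$. Under interdependent values, $v_i$ and $c$ are what bids identify when the state is observed (Laffont and Vuong, 1996).

\subsection{Conditions on the most favorable state}

Let $\ub=\max\cU$.

\bigskip
\noindent\textbf{Assumption H.} \emph{For all $i$, $s_i(a,u)<s_i(a,\ub)$ when $a>0$ and $u<\ub$. In addition, one of the following holds:
(i) $\pi(\{\ub\})>0$;
(ii) over some interval $[u_0,\ub]$ with $u_0<\ub$, $\pi$ has a positive continuously differentiable density $p$, each $s_i$ is twice continuously differentiable in $(a,u)$, and $\partial_us_i(a,\ub)>0$ for $a>0$.}

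\bigskip
Case (i) includes finitely many states and the absence of heterogeneity. In case (ii), recovering the whole copula uses a condition on the maps
\[
\psi_i(y,u)=s_i\big(s_i^{-1}(y,\ub),u\big),\qquad y\in[\underline{b}(\ub),\ub],
\]
which send a bid made in the state $\ub$ to the bid made with the same signal in the state $u$. A function $f$ is \emph{Gevrey of order two} over an open set if, over each compact subset, $|\partial^qf|\leq C^{|q|+1}(q!)^2$ for some $C$ and all multi-indices $q$.

\bigskip
\noindent\textbf{Assumption G.} \emph{For $i\geq2$ and $u\leq\ub$ close to $\ub$, $\psi_i$ coincides with a function that is Gevrey of order two over a neighborhood of $[\underline{b}(\ub),\ub]\times\{\ub\}$.}

\bigskip
Under additive or multiplicative separability, $\psi_i(y,u)$ is $y+u-\ub$ or $yu/\ub$, and Assumption G holds automatically. The Gevrey class contains the analytic functions, but also bump functions with arbitrarily small support. Assumption G is thus a smoothness condition that does not allow for analytic continuation. The next lemma derives the conditions on strategies from conditions on primitives in the symmetric model.

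\begin{lemma}\label{lem:eq}
Let $\xi$ be independent of $A$, with a compact support whose extreme points are $\underline{\xi}\le\overline{\xi}$. Let $c$ be exchangeable, affiliated, positive and twice continuously differentiable over $[0,1]^n$. Let $V_i=V(A_i,A_{-i},\xi)$, where $V$ is positive and twice continuously differentiable over $[0,1]^n\times[\underline{\xi},\overline{\xi}]$, is symmetric and nondecreasing in $A_{-i}$, and has positive derivatives in $A_i$ and $\xi$. Then the terminal bid $U$ of the symmetric equilibrium strictly increases with $\xi$, and Assumptions A, C and S hold. Assumption H holds if $\xi$ has an atom at $\overline{\xi}$, or a positive continuously differentiable density over some $[\xi_0,\overline{\xi}]$. Assumption G holds if $V$ and $c$ are Gevrey of order two over neighborhoods of their domains.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:eq}}: see Appendix.

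\section{Main identification results}\label{sec:results}

Unless stated otherwise, a feature is \emph{identified} if it is shared by all the structures that satisfy Assumptions A, C and S and generate the observed bid distribution. Assumptions H and G are imposed on the true structure only.

\subsection{A preliminary identification result}

Let $G_i(\cdot|u)=s_i^{-1}(\cdot,u)$ and $g_i(\cdot|u)$ be the c.d.f.\ and density of $B_i$ given $U=u$. Write $g_{ij}$ and $g_{ijk}$ for the conditional densities of two and three bids, and $c_{ij}$ and $c_{ijk}$ for the corresponding marginals of $c$. Set
\[
K(t)=4\,\I\{|t|\leq1/2\}-4\,\I\{1/2<|t|\leq1\},
\]
so that $K$ is even, $\int K(t)dt=0$ and $\int|t|K(t)dt=-2$. For distinct bidders $i,j,k$, define the observable weight
\begin{equation}
W_h=\frac{1}{h^2}K\Big(\frac{B_i-B_j}{h}\Big)\,\I\Big\{B_k<\frac{B_i+B_j}{2}\Big\}. \label{weight}
\end{equation}
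It measures the excess of very close ties over slightly less close ones.

\begin{lemma}\label{lem:ties}
Suppose Assumptions A and S hold and $n\geq3$. For any bounded continuous $\varphi$ and any $u$ in $\cU$,
\[
\lim_{h\downarrow0}\E\Big[W_h\,\varphi\Big(\frac{B_i+B_j}{2},B_k\Big)\Big|U=u\Big]=\int_{\underline{b}(u)}^{u}\varphi(u,y)\,g_{ijk}(u,u,y|u)\,dy,
\]
and the expectations are bounded uniformly in $u$ and small $h$. Hence the bid distribution determines the measure
\begin{equation}
N_{ijk}(du,dy)=g_{ijk}(u,u,y|u)\,dy\,\pi(du). \label{N}
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:ties}}: see Appendix.

\bigskip
The first argument of $N_{ijk}$ is the unobserved state itself. The indicator in (\ref{weight}) removes the contribution of the lower corner of the support, where no third bid can lie below the two tied ones.

\subsection{More than two bidders}

Under Assumption C, the conditional c.d.f.\ of $y$ given $u$ in (\ref{N}) is
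\begin{equation}
Q_k\big(G_k(y|u)\big),\qquad\text{where }\ Q_k(a)=\frac{\int_0^ac_{ijk}(1,1,t)\,dt}{c_{ij}(1,1)}. \label{Q}
\end{equation}
The unknown $Q_k$ is the same in all states, so it only relabels the signal of bidder $k$. The first marginal of $N_{ijk}$ is
\begin{equation}
c_{ij}(1,1)\,g_i(u|u)\,g_j(u|u)\,\pi(du). \label{marg}
\end{equation}
Formula (\ref{Q}) for bidders $i$ and $j$ gives $g_i(u|u)$ and $g_j(u|u)$ up to constants. The unknown copula then enters $\pi$ only through a constant factor, which is fixed by $\pi(\cU)=1$.

\begin{theorem}\label{thm:state}
Suppose Assumptions A, C and S hold and $n\geq3$. Then $\pi$ is identified. Each strategy $s_i$ is identified over $[0,1]\times\cU$ up to an increasing relabeling of the signal that does not depend on the state.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{thm:state}}: see Appendix.

\bigskip
In particular, a model with dependent signals and no heterogeneity is never observationally equivalent to a model with heterogeneity. What separates them is that the state moves a boundary of the bid support, while the signals have a smooth density that is positive up to this boundary. Some restriction of this kind is needed, since an unrestricted copula can reproduce any dependence between the bids.

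With $\pi$ and the strategies in hand, the bid distribution is a known linear transform of $c$. The next theorem inverts it.

\begin{theorem}\label{thm:main}
Suppose Assumptions A, C, S and H hold and $n\geq3$.
\begin{enumerate}
\item[(i)] The distribution $\pi$ and the strategies $s_1,\ldots,s_n$ are identified.
\item[(ii)] If $s_1=\cdots=s_n$, the pivotal values $v_i$ and the distribution of each order statistic of $A$ are identified.
\item[(iii)] If Assumption H-(i) or Assumption G holds, the copula density $c$ is identified. Hence so are the joint distribution of $(B,U)$ and all the pivotal values, whether or not the bidders are symmetric.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{thm:main}}: see Appendix.

\bigskip
Part (ii) does not use Assumption G, and it covers the usual counterfactuals of the symmetric model. The price in a second-price auction is $v_1(A_{(2)},U)$, where $A_{(2)}$ is the second highest signal, so its distribution is identified. Under private values, expected revenue and surplus with any reserve price depend only on $\pi$, $v_1$, $\Omega_1$ and the marginal distributions of the two highest signals, in both the first-price and the second-price format.

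We do not know whether Assumption G can be removed from part (iii) altogether. It can be removed for generic strategies. Fix $\pi$ as in Assumption H-(ii). Let $\mathcal{S}$ be the set of twice continuously differentiable strategy profiles over $[0,1]\times[\min\cU,\ub]$ that satisfy S-(ii,iii) and have positive derivatives in $a$ and $u$, with the $C^2$ topology.

\begin{proposition}\label{prop:generic}
Let $n\geq3$. There is a dense $G_\delta$ subset of $\mathcal{S}$ such that $c$ is identified whenever Assumptions A, C and S hold and the true strategy profile belongs to this subset.
\end{proposition}

\noindent\textbf{Proof of Proposition \ref{prop:generic}}: see Appendix.

\subsection{A copula that varies with the state}

Assumption C cannot be dropped without compensation.

\begin{proposition}\label{prop:fail}
For any $n\geq3$, there are two symmetric affiliated private value structures that satisfy Assumptions A, S, H and G and have the same $\pi$, the same strategies and the same bid distribution, but different values. One of them satisfies Assumption C.
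\end{proposition}

\noindent\textbf{Proof of Proposition \ref{prop:fail}}: see Appendix.

\bigskip
Suppose now that the econometrician also observes a proxy $Z$ for the state, such as an appraisal that is not shown to the bidders.

\bigskip
\noindent\textbf{Assumption Z.} \emph{(i) $Z$ and $A$ are independent given $U$. (ii) If $m$ is bounded and $\E[m(U)|Z]=0$ almost surely, then $m(U)=0$ almost surely.}

\bigskip
Assumption Z holds when $Z=q(U)+e$, for an unknown continuous one-to-one $q$ and an error $e$ that is independent of $(U,A)$ and has any distribution. Indeed, $\E[m(U)|Z]=0$ gives $\E[m(U)\exp(\mathrm{i}tq(U))]\,\E[\exp(\mathrm{i}te)]=0$ for all $t$. The first factor is an entire function of $t$. It vanishes near zero, hence everywhere, and so $m(U)=0$.

\begin{theorem}\label{thm:proxy}
Suppose Assumptions A, S and Z hold and $n\geq3$. Among all the structures that satisfy Assumptions A, S and Z-(i), the distribution of $(B,Z)$ identifies $\pi$, the strategies, the conditional copula $c(\cdot|u)$ and the pivotal values.
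\end{theorem}

\noindent\textbf{Proof of Theorem \ref{thm:proxy}}: see Appendix.

\bigskip
Assumptions C, H and G are not needed here. In contrast with control function methods, the proxy need not reveal the state, and its error distribution is unknown.

\subsection{Two bidder case}

Lemma \ref{lem:ties} needs a third bid. Two bids suffice when the state is separable, in levels or in logarithms. The next result uses the large gap conditioning that Luo (2026) applies to independent errors. The only new point is that independence plays no role in it.

\begin{proposition}\label{prop:two}
Let $n\geq2$ and consider the class of models $B_i=U+\beta_i$, where $U$ has any distribution and $\beta=(\beta_1,\ldots,\beta_n)$ is bounded and independent of $U$. Suppose that $\operatorname{ess\,sup}\beta_1=0$ and that $(0,\operatorname{ess\,inf}\beta_2)$ belongs to the support of $(\beta_1,\beta_2)$. Then the distributions of $U$ and $\beta$ are identified within this class.
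\end{proposition}

\noindent\textbf{Proof of Proposition \ref{prop:two}}: see Appendix.

\subsection{Bidder covariates and interdependent values}\label{sec:cov}

Going from pivotal values to valuation functions requires variation in some observed $X$, such as bidder covariates or the number of bidders. The states must then be matched across values of $X$.

\begin{corollary}\label{cor}
Suppose that the conditions of Theorem \ref{thm:main}-(iii) or of Theorem \ref{thm:proxy} hold given each value of $X$. Suppose also that the terminal bid is, for each value of $X$, a strictly increasing function of a state $\xi$ independent of $X$. Then the joint distribution of $(B,X,\xi)$ is identified up to a strictly increasing transformation of $\xi$ that does not depend on $X$.
\end{corollary}

\noindent\textbf{Proof of Corollary \ref{cor}}: see Appendix.

\bigskip
Any identification result or testable restriction that holds when $\xi$ is observed therefore holds, up to the labeling of $\xi$, when it is not. This applies to the identification of interdependent values from cost shifters in Somaini (2020), and to the private value restrictions of Haile et al.\ (2003).

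Private values remain testable when participation depends on $\xi$. Suppose that $V_i=V(A_i,\xi)$ for the same function $V$ at all $n\geq3$, with $V(0,\cdot)$ strictly increasing, and that Theorem \ref{thm:main}-(ii) applies at each $n$. Letting $\alpha$ go to $0$ in (\ref{foc}) shows that the initial bid is $V(0,\xi)$. Two states that have the same identified initial bid at different $n$ must therefore have the same identified value function. This restriction uses no instrument for entry.

\section{Estimation strategy}\label{sec:est}

The measure $N_{ijk}$ has a direct sample analog. With $L$ independent and identically distributed auctions, set
\[
\widehat{N}(\varphi)=\frac1L\sum_{l=1}^LW_{h,l}\,\varphi\Big(\frac{B_{il}+B_{jl}}{2},B_{kl}\Big).
\]
Bid densities are bounded, so $\E[W_h^2]\leq16h^{-4}\,\mathbb{P}(|B_i-B_j|\leq h)=O(h^{-3})$. By Lemma \ref{lem:ties} and the Chebyshev inequality, $\widehat{N}(\varphi)$ converges in probability to $\int\varphi\,dN_{ijk}$ when $h\to0$ and $Lh^3\to\infty$. Writing $x$ for the first argument of $\varphi$, the statistic
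\[
\widehat{N}(x^2)/\widehat{N}(1)-\big(\widehat{N}(x)/\widehat{N}(1)\big)^2
\]
converges to the variance of $U$ under a distribution equivalent to $\pi$. This limit is zero if and only if there is no unobserved heterogeneity, and Assumption C is not needed for this conclusion.

Formulas (\ref{Q}) and (\ref{marg}) suggest plug-in estimators of $\pi$ and of the relabeled strategies. These could be used to start a sieve likelihood procedure for $(\pi,s,c)$ based on all the bids. The properties of these further steps are not studied here.

\section{Conclusion}\label{sec:concl}

With three bidders or more, first-price auction bids separate a nonseparable unobserved state from dependence between private signals. An analyst does not have to assume one of them away, or to find an instrument, in order to recover markups and pivotal values. Identification results for interdependent values then carry over to data in which part of the public information is missing.

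The results use a scalar state, common initial and terminal bids, and a signal density that is smooth and positive up to the boundary. They do not cover a separate unobserved state for each bidder, or a binding reserve price. Estimation rates, and the identification of the copula for all twice differentiable strategies, remain open.

\section*{Appendix: Proofs of the results}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proof of Lemma \ref{lem:eq}}

Define
\[
v(a,\xi)=\frac{\int_{[0,1]^{n-2}}V(a,a,at,\xi)\,c(a,a,at)\,dt}{\int_{[0,1]^{n-2}}c(a,a,at)\,dt},\qquad
\ell(a)=(n-1)\frac{\int_{[0,1]^{n-2}}c(a,a,at)\,dt}{\int_{[0,1]^{n-1}}c(a,at)\,dt}.
\]
Then $v$ is the pivotal value and $\Omega_i=a/\ell(a)$. Both $v$ and $\ell$ are $C^2$, with $\ell>0$, $\ell(0)=n-1$ and $\partial_\xi v>0$. For a small $\eta>0$, $V-\eta A_i$ is nondecreasing in all the signals. Under affiliation its expectation given $A_i$ and $\max_{j\ne i}A_j$ is nondecreasing in both (Milgrom and Weber, 1982, Theorem 5). Hence $\partial_av\geq\eta$.

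By Theorem 14 of the same paper, the symmetric equilibrium is $s(a,\xi)=\int_0^av(t,\xi)\,dL(t|a)$, where $L(t|a)=\exp(-\int_t^a\ell(r)r^{-1}dr)$. The function $E(a)=\exp\int_0^a\int_0^1\ell'(rt)\,dr\,dt$ is $C^2$, and $L(ar|a)=r^{n-1}E(ar)/E(a)$. Therefore
\[
s(a,\xi)=\int_0^1v(ar,\xi)\,\ell(ar)\,r^{n-2}\frac{E(ar)}{E(a)}\,dr
\]
is $C^2$, with $\partial_\xi s>0$. Integration by parts gives
\[
\partial_as=\frac{\ell(a)}{a}(v-s)=\ell(a)\int_0^1\partial_av(ar,\xi)\,L(ar|a)\,dr>0
\]
for $a>0$, and the last expression extends to $a=0$. Thus $\xi\mapsto s(1,\xi)$ is an increasing $C^2$ diffeomorphism, which gives Assumptions A, C, S and H. The Gevrey class is stable under products, quotients by nonvanishing functions, composition, integration over a compact parameter set and inversion of diffeomorphisms (for the last, see Komatsu, 1979). The formula for $s$ then gives Assumption G. \hfill$\square$

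\section{Proof of Lemma \ref{lem:ties}}

Fix $u$, and write $\underline{b}=\underline{b}(u)$ and $g=g_{ijk}(\cdot|u)$. We have
\[
g(b_i,b_j,b_k)=c_{ijk}\big(G_i(b_i|u),G_j(b_j|u),G_k(b_k|u)\,\big|\,u\big)\,g_i(b_i|u)\,g_j(b_j|u)\,g_k(b_k|u)
\]
over the cube $[\underline{b},u]^3$, and $g=0$ outside. By Assumptions A and S, $g$ is continuously differentiable over the closed cube. Moreover $g$, its gradient and $1/(u-\underline{b})$ are bounded uniformly in $u$.

Use the variables $x=(b_i+b_j)/2$, $r=b_i-b_j$ and $y=b_k$. For small $h$, the conditional expectation in the lemma equals $h^{-1}\int_{-1}^1K(t)R(ht)\,dt$, where
\[
R(r)=\iint_{D_r}\varphi(x,y)\,\frac{g(x+\frac r2,x-\frac r2,y)+g(x-\frac r2,x+\frac r2,y)}{2}\,dx\,dy,
\]
\[
D_r=\big\{(x,y):\ \underline{b}+|r|/2\leq x\leq u-|r|/2,\ \ \underline{b}\leq y<x\big\}.
\]
The integrand has been symmetrized in $r$, which is allowed because $K$ is even. The symmetrized density is $g(x,x,y)+o(|r|)$, uniformly over $D_r$. The set $D_0\setminus D_r$ consists of a triangle of area $r^2/8$ at $x=\underline{b}$ and of the strip $\{u-|r|/2<x\leq u,\ \underline{b}\le y<x\}$. Hence
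\[
R(r)=R(0)-\frac{|r|}{2}J+o(|r|),\qquad J=\int_{\underline{b}}^u\varphi(u,y)\,g(u,u,y)\,dy,
\]
and $|R(r)-R(0)|\leq C|r|$ for a constant $C$ that does not depend on $u$. Since $\int K=0$ and $\int|t|K(t)dt=-2$, the conditional expectation is uniformly bounded and converges to $J$. By dominated convergence, the unconditional expectation converges to $\int\varphi\,dN_{ijk}$. These limits determine $N_{ijk}$. \hfill$\square$

\section{Proof of Theorem \ref{thm:state}}

Let a tilde denote a second structure that satisfies Assumptions A, C and S and has the same bid distribution. By Lemma \ref{lem:ties}, $N_{ijk}=\widetilde{N}_{ijk}$. The factors multiplying $\pi$ in (\ref{marg}) are positive, so $\pi$ and $\widetilde\pi$ are equivalent and have the same support $\cU$.

For each $k$, fix two other bidders $i$ and $j$. Uniqueness of conditional distributions and (\ref{Q}) give $Q_k(G_k(\cdot|u))=\widetilde{Q}_k(\widetilde{G}_k(\cdot|u))$ for $\pi$-almost all $u$. Taking quantiles,
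\begin{equation}
\widetilde{s}_k(a,u)=s_k(r_k(a),u),\qquad r_k=Q_k^{-1}\circ\widetilde{Q}_k. \label{relabel}
\end{equation}
By continuity this holds over $[0,1]\times\cU$. Since $c$ and $\widetilde c$ are positive and continuous, $r_k$ is an increasing $C^1$ diffeomorphism of $[0,1]$. Differentiating (\ref{relabel}) at $a=1$ gives $\widetilde{g}_k(u|u)=g_k(u|u)/r_k'(1)$ for all $k$ and $u$. Substituting in (\ref{marg}) shows that $\widetilde\pi$ is a constant multiple of $\pi$. Both are probability measures, so they are equal. \hfill$\square$

\section{A uniqueness lemma}

\begin{lemma}\label{lem:unique}
Suppose Assumptions S-(ii,iii,iv) and H hold with $\cU$ compact, and let $d=0$ or $d=n-1$. If $d=n-1$ and H-(i) fails, suppose also Assumption G. Let $w$ be positive and continuous over $[0,1]\times\cU$, and continuously differentiable over $[0,1]\times[u_0,\ub]$ in case H-(ii). Let $\mu$ be a finite signed measure over $[0,1]^{1+d}$ with $|\mu|(\{a_1=0\})=0$. If
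\begin{equation}
\iint F\big(s_1(a_1,u),\ldots,s_{1+d}(a_{1+d},u)\big)\,w(a_1,u)\,\mu(da)\,\pi(du)=0 \label{null}
\end{equation}
for all bounded Borel $F$, then $\mu=0$. When $d=0$, any bidder can take the place of bidder 1.
\end{lemma}

\noindent\textbf{Proof.} Suppose $\mu\neq0$, and let $a^*>0$ be the largest first coordinate of a point in the support of $|\mu|$. Use as coordinates the bids made in the state $\ub$, namely $t=s_1(a_1,\ub)$ and $y_j=s_j(a_j,\ub)$ for $2\le j\le 1+d$. Write $a(t)$ for $a_1$, and $\psi(y,u)$ for the vector with entries $\psi_j(y_j,u)$. When $d=0$, the variable $y$ and everything attached to it are omitted below.

Let $t^*=s_1(a^*,\ub)$. For small $\delta>0$, set
\[
t_0=t^*-\delta,\qquad S_\delta=\{(t,y):t_0<t\leq t^*\},\qquad\cU_\delta=\{u\in\cU:s_1(a^*,u)>t_0\}.
\]
Then $|\mu|(S_\delta)>0$. By Assumption H and compactness, $\cU_\delta$ contains $\ub$ and its diameter goes to $0$ with $\delta$. Also, if $t\leq t^*$ and $s_1(a(t),u)>t_0$, then $t>t_0$ and $u\in\cU_\delta$. Hence only $S_\delta\times\cU_\delta$ contributes to (\ref{null}) when $F$ vanishes for first arguments in $(-\infty,t_0]$.

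\paragraph{Case H-(i).} Move the contribution of the states $u\ne\ub$ to the right side of (\ref{null}), and take the supremum over such $F$ with $|F|\leq1$. This gives
\[
\pi(\{\ub\})\,(\min w)\,|\mu|(S_\delta)\leq\pi(\cU_\delta\setminus\{\ub\})\,(\max w)\,|\mu|(S_\delta).
\]
This is impossible for small $\delta$, because $\pi(\cU_\delta\setminus\{\ub\})\to0$.

\bigskip
The rest of the proof treats case H-(ii). It constructs enough test functions $F$ to show that $\mu$ vanishes over $S_\delta$. The constants $M$, $C_0$, $C$ and $\rho_0$ below do not depend on $\delta$, provided $\delta\le1$ is small enough.

\paragraph{Step 1: a Volterra operator.} We have $\partial_us_1>0$ near $(a^*,\ub)$. For $t_0\leq b\leq t\leq t^*$, the equation $s_1(a(t),u)=b$ therefore has a unique solution $u=\upsilon(t,b)$, which is close to $\ub$. The function $\upsilon$ is $C^2$, with $\upsilon(t,t)=\ub$ and $\partial_b\upsilon>0$. For $F$ as above and $t>t_0$,
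\begin{equation}
\int F\big(s_1(a(t),u),\psi(y,u)\big)\,w(a(t),u)\,\pi(du)=\int_{t_0}^t\kappa(t,b)\,F\big(b,\psi(y,\upsilon(t,b))\big)\,db, \label{volterra}
\end{equation}
where $\kappa=w(a(t),\upsilon)\,p(\upsilon)\,\partial_b\upsilon$ is $C^1$ and bounded away from $0$.

\paragraph{Step 2: norms.} For a smooth $f$ over $\R^d$ and $0<\rho\leq1$, let
\[
\|f\|_\rho=\sum_{q\in\mathbb{N}^d}\frac{\rho^{|q|}}{(q!)^2}\sup|\partial^qf|,
\]
which is $|f|$ when $d=0$. Let $\Psi(z)$ be a map whose $j$th entry $\Psi_j$ depends only on $z_j$. Then
\begin{align}
\|f_1f_2\|_\rho&\leq\|f_1\|_\rho\|f_2\|_\rho, \label{n1}\\
\|\partial_jf\|_\rho&\leq2\varepsilon^{-2}\|f\|_{\rho+\varepsilon}&&\text{if }\varepsilon>0,\ \rho+\varepsilon\leq1, \label{n2}\\
\|f\circ\Psi\|_\rho&\leq\|f\|_{\rho+\varepsilon}&&\text{if }\max_j\|\Psi_j-z_j\|_\rho\leq\varepsilon. \label{n3}
\end{align}
Inequality (\ref{n1}) follows from the Leibniz rule. Inequality (\ref{n2}) follows from $(m+1)^2\rho^m\varepsilon^2\leq2(\rho+\varepsilon)^{m+2}$, a consequence of the binomial formula. For (\ref{n3}) with $d=1$, the Fa\`a di Bruno formula is
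\[
\frac{(f\circ\Psi)^{(m)}}{m!}=\sum_{l=1}^m\frac{f^{(l)}\circ\Psi}{l!}\sum_{\substack{m_1+\cdots+m_l=m\\ m_1,\ldots,m_l\geq1}}\ \prod_{\nu=1}^l\frac{\Psi^{(m_\nu)}}{m_\nu!}.
\]
Multiply by $\rho^m/m!$, use $l!\,m_1!\cdots m_l!\leq m!$ and sum over $m$. This bounds $\|f\circ\Psi\|_\rho$ by $\|f\|_{\rho'}$, with $\rho'=\sum_{m\geq1}\rho^m(m!)^{-2}\sup|\Psi^{(m)}|\leq\rho+\varepsilon$. For $d>1$, apply the formula in each coordinate.

\paragraph{Step 3: removing the first-order motion of $y$.} Replace $\psi_j(y_j,u)$ by $y_j+\zeta(y_j)[\psi_j(y_j,u)-\psi_j(y_j,\ub)]$, where $\zeta$ is a Gevrey cutoff equal to $1$ over $[\underline{b}(\ub),\ub]$. This does not change (\ref{volterra}). Now $\psi_j$ is defined for all real $y_j$, and it equals $y_j$ when $u=\ub$ or when $y_j$ is outside a fixed compact set.

Let $\Phi_\sigma$ be the flow at time $\sigma$ of the vector field $e(y)=\partial_u\psi(y,\ub)$. It acts on each coordinate separately. The flow of a Gevrey vector field is Gevrey of the same order, jointly in time and initial value (Komatsu, 1980). Define $\sigma(t)$ by $\sigma(t^*)=0$ and $\sigma'(t)=-\partial_t\upsilon(t,b)|_{b=t}$, and set
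\[
\Psi(t,b,z)=\Phi_{-\sigma(b)}\Big(\psi\big(\Phi_{\sigma(t)}(z),\upsilon(t,b)\big)\Big).
\]
Then $\Psi(t,t,z)=z$. At $b=t$, the derivative in $t$ of the argument of $\Phi_{-\sigma(b)}$ is $e(\Phi_{\sigma(t)}(z))\,[\sigma'(t)+\partial_t\upsilon]=0$. Hence $\partial_t\Psi=0$ at $b=t$.

Each $\Psi_j-z_j$ is a Gevrey function of $(\sigma(t),\sigma(b),\upsilon(t,b),z_j)$ with compact support in $z_j$, and its first three arguments are $C^2$ in $(t,b)$. Its derivatives in $(t,b)$ up to order two are therefore bounded in $\|\cdot\|_{\rho_0}$, for some $\rho_0$ in $(0,1]$. It follows that, for some $M$,
\begin{equation}
\|\Psi_j(t,b,\cdot)-z_j\|_{\rho_0}\leq M(t-b),\qquad\|\partial_t\Psi_j(t,b,\cdot)\|_{\rho_0}\leq M(t-b). \label{small}
\end{equation}

\paragraph{Step 4: solving the equation.} Fix $\theta$ in $\R^d$ and a $C^1$ function $\chi$ with $\chi(t_0)=0$. We look for a bounded $f$ such that
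\begin{equation}
\int_{t_0}^t\kappa(t,b)\,f\big(b,\Psi(t,b,z)\big)\,db=\chi(t)\exp(\mathrm{i}\theta\cdot z),\qquad t_0\leq t\leq t^*,\ z\in\R^d. \label{target}
\end{equation}
Both sides vanish at $t_0$. If $f$ and its gradient in $z$ are continuous, differentiating in $t$ shows that (\ref{target}) is equivalent to $f=f_0+\mathcal{L}f$, where $f_0=\chi'(t)\exp(\mathrm{i}\theta\cdot z)/\kappa(t,t)$ and
\[
\mathcal{L}f(t,z)=-\frac{1}{\kappa(t,t)}\int_{t_0}^t\Big[\partial_t\kappa(t,b)\,f(b,\Psi)+\kappa(t,b)\sum_j\partial_jf(b,\Psi)\,\partial_t\Psi_j\Big]db.
\]
Let $f_m=\mathcal{L}^mf_0$. All the derivatives of $f_m$ in $z$ are jointly continuous, and $\Lambda=\sup_t\|f_0(t,\cdot)\|_{\rho_0}$ is finite. Set $D(t,\rho)=\rho_0-\rho-M(t-t_0)$. When $D(t,\rho)>0$, (\ref{n1}), (\ref{n3}) and (\ref{small}) give, with $\rho_b=\rho+M(t-b)$,
\begin{equation}
\|f_{m+1}(t,\cdot)\|_\rho\leq C_0\int_{t_0}^t\Big[\|f_m(b,\cdot)\|_{\rho_b}+(t-b)\max_j\|\partial_jf_m(b,\cdot)\|_{\rho_b}\Big]db. \label{rec}
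\end{equation}
We claim that, for $C=33C_0$,
\begin{equation}
\|f_m(t,\cdot)\|_\rho\leq\Lambda\Big(\frac{C(t-t_0)}{D(t,\rho)^2}\Big)^m\quad\text{whenever }D(t,\rho)>0. \label{claim}
\end{equation}
This holds for $m=0$. Suppose it holds for $m$, and write $D=D(t,\rho)$, so that $D(b,\rho_b)=D\leq1$. The first term in (\ref{rec}) has an integral of at most $\Lambda C^m(t-t_0)^{m+1}/D^{2m+2}$. For the second, apply (\ref{n2}) with $\varepsilon=D/(m+2)$. Since $D(b,\rho_b+\varepsilon)=D(m+1)/(m+2)$ and $((m+2)/(m+1))^{2m}\leq8$,
\[
\|\partial_jf_m(b,\cdot)\|_{\rho_b}\leq16(m+2)^2\,\Lambda\,C^m(b-t_0)^m/D^{2m+2}.
\]
As $\int_{t_0}^t(t-b)(b-t_0)^mdb=(t-t_0)^{m+2}/[(m+1)(m+2)]$ and $t-t_0\leq1$, the second term has an integral of at most $32\Lambda C^m(t-t_0)^{m+1}/D^{2m+2}$. This proves (\ref{claim}) for $m+1$.

Choose $\delta$ such that $M\delta\leq\rho_0/4$ and $C\delta\leq\rho_0^2/32$. This choice does not depend on $\theta$ or $\chi$. Then (\ref{claim}) gives $\|f_m(t,\cdot)\|_{\rho_0/2}\leq\Lambda2^{-m}$. The series $f=\sum_mf_m$ thus converges uniformly together with its gradient in $z$, and its sum solves (\ref{target}).

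\paragraph{Step 5: conclusion.} Set $F(b,y)=f(b,\Phi_{-\sigma(b)}(y))$ for $t_0<b\leq t^*$, and $F=0$ otherwise. By (\ref{null}), (\ref{volterra}) and (\ref{target}),
\[
\int_{S_\delta}\chi(t)\exp\big(\mathrm{i}\theta\cdot\Phi_{-\sigma(t)}(y)\big)\,d\mu=0
\]
for all $\theta$ and all $C^1$ functions $\chi$ that vanish at $t_0$. By dominated convergence, this extends to all bounded continuous $\chi$ over $(t_0,t^*]$. The map $(t,y)\mapsto(t,\Phi_{-\sigma(t)}(y))$ is a homeomorphism, so uniqueness of the Fourier transform gives $|\mu|(S_\delta)=0$. This is a contradiction. \hfill$\square$

\section{Proof of Theorem \ref{thm:main}}

Consider a second structure as in the proof of Theorem \ref{thm:state}, so that $\widetilde\pi=\pi$ and (\ref{relabel}) holds.

\paragraph{Part (i).} The bid $B_k$ is distributed both as $s_k(A_k,U)$ and as $s_k(r_k(\widetilde{A}_k),U)$, with signals independent of $U$. Apply Lemma \ref{lem:unique} with $d=0$ and $w=1$ to the difference between the distributions of $A_k$ and $r_k(\widetilde{A}_k)$. It shows that $r_k(\widetilde{A}_k)$ is uniform. As $\widetilde{A}_k$ is uniform and $r_k$ is increasing and continuous, $r_k$ is the identity. Hence $\widetilde{s}_k=s_k$.

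\paragraph{Part (ii).} Both structures use the same strategy $s$ for all bidders. The $k$th highest bid is $s(A_{(k)},U)$, so Lemma \ref{lem:unique} with $d=0$ and $w=1$ identifies the distribution of $A_{(k)}$.

Let $\omega_i(\alpha)$ be the integral of $c$ at $a_i=\alpha$ over the other signals in $[0,\alpha]^{n-1}$. Let $\tau_{ij}(\alpha)$ be the integral of $c$ at $a_i=a_j=\alpha$ over the other signals in $[0,\alpha]^{n-2}$. Then $\Omega_i(\alpha,u)=\omega_i(\alpha)/\sum_{j\neq i}\tau_{ij}(\alpha)$. For bounded Borel $F$,
\[
\E\big[F(B_i)\,\I\{B_i=\max_lB_l\}\big]=\iint F(s(\alpha,u))\,\omega_i(\alpha)\,d\alpha\,\pi(du),
\]
and, by dominated convergence,
\[
\lim_{\varepsilon\downarrow0}\frac1\varepsilon\E\big[F(B_i)\,\I\{B_i-\varepsilon\leq B_j\leq B_i=\max_lB_l\}\big]=\iint F(s(\alpha,u))\,\frac{\tau_{ij}(\alpha)}{\partial_as(\alpha,u)}\,d\alpha\,\pi(du).
\]
The left sides are the same for the two structures. Lemma \ref{lem:unique} with $d=0$, first for $w=1$ and then for $w=1/\partial_as$, shows that the continuous functions $\omega_i$ and $\tau_{ij}$ are identified. So is $\Omega_i$, and then $v_i$ by (\ref{foc}).

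\paragraph{Part (iii).} Equality of the bid distributions is (\ref{null}) with $d=n-1$, $w=1$ and $\mu(da)=(c-\widetilde c)(a)\,da$. Hence $c=\widetilde c$. The distribution of $(B,U)$ and the functions $\Omega_i$ are determined by $(\pi,s,c)$, and (\ref{foc}) gives the $v_i$. \hfill$\square$

\section{Proof of Proposition \ref{prop:generic}}

The set $\mathcal{S}$ is open in a closed affine subspace of a Banach space, so it is a Baire space. Polynomial profiles are dense in it. Indeed, approximate each $s_i$ in $C^2$ by a polynomial $P_i$, and replace $P_i$ by
\[
P_i(a,u)+a\,[u-P_i(1,u)]+(1-a)\,[P_1(0,u)-P_i(0,u)].
\]
Polynomial profiles in $\mathcal{S}$ satisfy Assumptions H and G.

For bounded continuous $F$, let $T_sF(a)=\int F(s_1(a_1,u),\ldots,s_n(a_n,u))\,\pi(du)$. If $s$ is a polynomial profile, Lemma \ref{lem:unique} shows that no nonzero element of $L^2([0,1]^n)$ is orthogonal to the range of $T_s$. This range is therefore dense.

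Let $(\phi_l)$ be a dense sequence in $L^2([0,1]^n)$. Let $O_{lm}$ be the set of $s$ in $\mathcal{S}$ such that $\|T_sF-\phi_l\|_{L^2}<1/m$ for some $F$. It is open, because $s\mapsto T_sF$ is continuous for each $F$, and it contains the polynomial profiles. Hence $\bigcap_{l,m}O_{lm}$ is a dense $G_\delta$, over which $T_s$ has a dense range. Suppose the true profile belongs to this set. By Theorem \ref{thm:main}-(i), an observationally equivalent structure has the same $\pi$ and $s$. Then $c-\widetilde c$ is orthogonal to the range of $T_s$, and so it vanishes. \hfill$\square$

\section{Proof of Proposition \ref{prop:fail}}

Let $c$ be the copula density of the distribution over $[0,1]^n$ with density proportional to $\exp(\sum_{i<j}x_ix_j)$. It is smooth, positive and exchangeable, and the cross derivatives of $\log c$ are positive. Take $V_i=A_i+\xi$, with $\xi$ uniform over a short interval in $(0,\infty)$ and independent of $A$. By Lemma \ref{lem:eq} and its proof, the equilibrium is $s(a,u)=u+\beta(a)$ for a smooth $\beta$, and Assumptions A, C, S, H and G hold. If the interval is short enough, the bid supports of all the states contain a common open interval.

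Let $\eta\neq0$ be smooth, with compact support in this common interval. Let $\zeta\neq0$ be smooth with $\int\zeta\,d\pi=0$. Set $m(a,u)=\eta(s(a,u))$, $m'=\partial_am$ and
\[
c_\varepsilon(a|u)=c(a)+\varepsilon\,\zeta(u)\prod_{i=1}^nm'(a_i,u).
\]
For small $\varepsilon\neq0$, this is a positive, exchangeable and affiliated density with uniform marginals. With the same strategy $s$, the conditional bid density changes by $\varepsilon\zeta(u)\prod_i\eta'(b_i)$. This has mean zero under $\pi$, so the bid distribution is unchanged.

Write $\omega=\omega_1$ and $\tau=\sum_{j\neq1}\tau_{1j}$ for the functions in the proof of Theorem \ref{thm:main}-(ii), so that $\Omega=\omega/\tau$. Under $c_\varepsilon$, this ratio becomes
\[
\Omega_\varepsilon=\frac{\omega+\varepsilon\zeta\,m'm^{n-1}}{\tau+\varepsilon\zeta\,(n-1)(m')^2m^{n-2}}.
\]
Define the private value $v_\varepsilon=s+\beta'\Omega_\varepsilon$. The difference $\Omega_\varepsilon-\Omega$ is $O(\varepsilon)$ in $C^1$ and vanishes for $a$ near $0$ and $1$. Hence $v_\varepsilon$ is strictly increasing in $a$ for small $\varepsilon$. The strategy $s$ is the unique bounded solution of $\partial_as=(v_\varepsilon-s)/\Omega_\varepsilon$, so it is the Milgrom and Weber equilibrium of the new structure in each state.

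Finally, $\Omega_\varepsilon=\Omega$ only where $\zeta\,m'm^{n-2}\,[m\tau-(n-1)m'\omega]=0$. This fails at any point where $\zeta\neq0$ and $mm'<0$. Such points exist because $\eta$ has compact support. Hence the values differ. \hfill$\square$

\section{Proof of Theorem \ref{thm:proxy}}

Let $\lambda(u)=g_{12}(u,u|u)$, which is positive and continuous over $\cU$. Take $(i,j,k)=(1,2,3)$. For bounded continuous $\varphi$ and bounded Borel $\chi$, Lemma \ref{lem:ties} and Assumption Z-(i) give
\[
\lim_{h\downarrow0}\E\Big[W_h\,\varphi\Big(\frac{B_1+B_2}{2}\Big)\chi(Z)\Big]=\E\big[\lambda(U)\,\varphi(U)\,\chi(Z)\big].
\]
Two observationally equivalent structures therefore satisfy $\lambda\pi=\widetilde\lambda\widetilde\pi$. They also have the same distribution of $Z$ given $U=u$, for $\pi$-almost all $u$. For a Borel set $E$ of bid vectors, let
\[
m(u)=\mathbb{P}(B\in E|U=u)-\frac{\lambda(u)}{\widetilde\lambda(u)}\,\widetilde{\mathbb{P}}(B\in E|U=u),
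\]
which is bounded. Equality of the distributions of $(B,Z)$ and Assumption Z-(i) give $\E[m(U)\chi(Z)]=0$ for all $\chi$. Hence $m(U)=0$ by Z-(ii).

The choice $E=\R^n$ gives $\lambda=\widetilde\lambda$, so $\pi=\widetilde\pi$. A countable determining class of sets $E$ then shows that the conditional bid distributions coincide, for $\pi$-almost all $u$ and then, by continuity, over $\cU$. The strategies are their marginal quantile functions and $c(\cdot|u)$ is their copula density. The pivotal values follow from (\ref{foc}). \hfill$\square$

\section{Proof of Proposition \ref{prop:two}}

The gap $B_1-B_2=\beta_1-\beta_2$ is independent of $U$. Its essential supremum $\overline{d}$ is identified and equals $-\operatorname{ess\,inf}\beta_2$. The event $\{B_1-B_2>\overline{d}-\varepsilon\}$ has positive probability, and on this event $-\varepsilon<\beta_1\leq0$ almost surely. The distribution of $B_1$ given this event therefore converges weakly to that of $U$ as $\varepsilon\downarrow0$.

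The characteristic functions satisfy $\phi_B(t)=\phi_U(t_1+\cdots+t_n)\,\phi_\beta(t)$. As $\phi_U$ does not vanish near $0$, $\phi_\beta$ is identified near the origin. It is entire because $\beta$ is bounded, so it is identified everywhere. \hfill$\square$

\section{Proof of Corollary \ref{cor}}

The distribution of $(B,U)$ given $X=x$ is identified for each $x$. Label $\xi$ by the terminal bid that it induces at a reference value $x_0$. By independence, $\xi$ then has the identified distribution $\pi(\cdot|x_0)$ given any $X=x$. The terminal bid at $x$ is a strictly increasing function of $\xi$ that carries $\pi(\cdot|x_0)$ to $\pi(\cdot|x)$. Such a function is unique up to a null set, because it matches the quantiles of the two distributions. This identifies the distribution of $(B,\xi)$ given $X=x$. \hfill$\square$

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

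Athey, S. and P. A. Haile (2007). Nonparametric approaches to auctions. \emph{Handbook of Econometrics} 6A.

Bukhgeim, A. L. (1999). \emph{Volterra Equations and Inverse Problems}. VSP.

Campo, S., I. Perrigne and Q. Vuong (2003). Asymmetry in first-price auctions with affiliated private values. \emph{Journal of Applied Econometrics} 18.

Cho, J., Y. Luo and R. Xiao (2024). Deconvolution from two order statistics. arXiv:2403.17777.

Compiani, G., P. A. Haile and M. Sant'Anna (2020). Common values, unobserved heterogeneity, and endogenous entry in US offshore oil lease auctions. \emph{Journal of Political Economy} 128.

D'Haultf\oe uille, X. and P. F\'evrier (2015). Identification of mixture models using support variations. \emph{Journal of Econometrics} 189.

Gimenes, N. and E. Guerre (2019). Nonparametric identification of an interdependent value model with buyer covariates from first-price auction bids. arXiv:1910.10646.

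Guerre, E. and Y. Luo (2026). Nonparametric identification of first-price auction with unobserved competition: a density discontinuity framework. arXiv:1908.05476, revised version.

Guerre, E., I. Perrigne and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68.

Haile, P. A., H. Hong and M. Shum (2003). Nonparametric tests for common values in first-price sealed-bid auctions. NBER Working Paper 10105.

Haile, P. A. and Y. Kitamura (2019). Unobserved heterogeneity in auctions. \emph{Econometrics Journal} 22.

Hu, Y., D. McAdams and M. Shum (2013). Identification of first-price auctions with non-separable unobserved heterogeneity. \emph{Journal of Econometrics} 174.

Kitamura, Y. and L. Laage (2018). Nonparametric analysis of finite mixtures. arXiv:1811.02727.

Komatsu, H. (1979). The implicit function theorem for ultradifferentiable mappings. \emph{Proceedings of the Japan Academy, Series A} 55.

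Komatsu, H. (1980). Ultradifferentiability of solutions of ordinary differential equations. \emph{Proceedings of the Japan Academy, Series A} 56.

Krasnokutskaya, E. (2011). Identification and estimation of auction models with unobserved heterogeneity. \emph{Review of Economic Studies} 78.

Laffont, J.-J. and Q. Vuong (1996). Structural analysis of auction data. \emph{American Economic Review} 86.

Leray, J. and L. Waelbroeck (1965). Norme formelle d'une fonction compos\'ee. \emph{Colloque de Li\`ege}, CBRM.

Li, T., I. Perrigne and Q. Vuong (2000). Conditionally independent private information in OCS wildcat auctions. \emph{Journal of Econometrics} 98.

Li, T., I. Perrigne and Q. Vuong (2002). Structural estimation of the affiliated private value auction model. \emph{RAND Journal of Economics} 33.

Lizzeri, A. and N. Persico (2000). Uniqueness and existence of equilibrium in auctions with a reserve price. \emph{Games and Economic Behavior} 30.

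Luo, Y. (2026). A tail-geometric approach to Kotlarski's lemma with order statistics. arXiv:2611.23642.

Milgrom, P. R. and R. J. Weber (1982). A theory of auctions and competitive bidding. \emph{Econometrica} 50.

Ovsyannikov, L. V. (1965). A singular operator in a scale of Banach spaces. \emph{Soviet Mathematics Doklady} 6.

Roberts, J. W. (2013). Unobserved heterogeneity and reserve prices in auctions. \emph{RAND Journal of Economics} 44.

Somaini, P. (2020). Identification in auction models with interdependent costs. \emph{Journal of Political Economy} 128.
}

\end{document}
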